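\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=orange,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title[Spectral Moore bounds and prescribed spectra]{Spectral Moore bounds and regular graphs with a prescribed spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v(k,\theta,\tau)$ be the maximum order of a connected $k$-regular graph whose nontrivial eigenvalues lie in $[-\tau,\theta]$. For all fixed $\alpha,\beta>0$ with $\alpha\beta<1$, we prove that
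\[
v(k,\alpha\sqrt k,\beta\sqrt k)=(1+o(1))\frac{k}{1-\alpha\beta}.
\]
Thus the linear programming bound, whose equality case is a strongly regular graph, is asymptotically sharp throughout this range. So is the bipartite spectral Moore bound at $\theta=\alpha\sqrt k$ for every $0<\alpha<1$. Both results follow from a general existence theorem. Every compactly supported probability measure with mean $0$ and variance $1$ is the limit of the normalized spectra of regular graphs of any given density, with the extreme nontrivial eigenvalues tending to the ends of its support. Every such measure can also be approximated by graphs of order $\Omega(k^{3/2})$, and this exponent is best possible. Finally, we determine the one-sided spectral Moore function asymptotically for $(1+\varepsilon)k^{1/3}\leq\theta=o(\sqrt k)$.
\end{abstract}

\maketitle

\section{Introduction}
Consider a connected $k$-regular graph of order $n$ with adjacency eigenvalues $k=\lambda_1>\lambda_2\geq\cdots\geq\lambda_n$. We call $\lambda_2,\ldots,\lambda_n$ the nontrivial eigenvalues. By the Alon-Boppana theorem \cite{Alon}, a bound $\lambda_2\leq\theta$ with $\theta<2\sqrt{k-1}$ allows only finitely many values of $n$. The spectral Moore problem asks for the largest of them. It is denoted by $v(k,\theta)$, and by $b(k,\theta)$ when the graph is required to be bipartite.

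The standard upper bounds come from Nozaki's linear programming method \cite{Nozaki}. Cioab\u{a}, Koolen, Nozaki, and Vermette \cite{CKNV} applied it to $v(k,\theta)$, and Cioab\u{a}, Koolen, and Nozaki \cite{CKN} applied it to $b(k,\theta)$. Only distance-regular graphs attain these bounds, and for many parameters no such graph exists \cite{CGNX}. For fixed $\theta\geq1$, Yang and Koolen \cite{YK} showed that $v(k,\theta)-2k$ stays bounded as $k\to\infty$. Gupta \cite{Gupta} found its limit superior and asked what happens when $\theta$ grows with $k$. The classical Moore bound is now known to be asymptotically sharp for every fixed diameter \cite{CK}. We study the corresponding question for the spectral bounds.

Nozaki's method can use information about both ends of the spectrum. Let $v(k,\theta,\tau)$ be the maximum order of a connected $k$-regular graph whose nontrivial eigenvalues lie in $[-\tau,\theta]$. When the denominators are positive, the first linear programming bounds are
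\begin{equation}\label{eq:LP}
v(k,\theta,\tau)\leq\frac{(k-\theta)(k+\tau)}{k-\theta\tau},
\qquad
b(k,\theta)\leq\frac{2(k^2-\theta^2)}{k-\theta^2}.
\end{equation}
Apart from trivial cases, equality requires a strongly regular graph in the first bound and a symmetric design in the second. Write $\theta=\alpha\sqrt k$ and $\tau=\beta\sqrt k$. The known infinite families of these objects \cite{BvM,IS} give special values of $(\alpha,\beta)$. For example, Paley graphs give $\alpha=\beta=1/\sqrt2$, and Latin square graphs give the curve $\alpha\beta+\beta^2=1$. Random graphs do not fill the gaps. At density $p$ they have $\alpha=\beta=2\sqrt{1-p}$ \cite{He}, twice the value allowed by \eqref{eq:LP}.

In this paper, we prove that both bounds are asymptotically sharp for all fixed $\alpha$ and $\beta$. As $k\to\infty$ through all integers,
\begin{align}
v(k,\alpha\sqrt k,\beta\sqrt k)&=(1+o(1))\frac{k}{1-\alpha\beta}
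&&(\alpha,\beta>0,\ \alpha\beta<1),\label{eq:introv}\\
b(k,\alpha\sqrt k)&=(1+o(1))\frac{2k}{1-\alpha^2}
&&(0<\alpha<1).\label{eq:introb}
\end{align}
In this spectral sense, strongly regular graphs exist asymptotically for every density and every ratio of eigenvalues, and symmetric designs exist asymptotically for every density.

These formulas are special cases of our main result, Theorem~\ref{thm:dense}. The traces of the adjacency matrix and of its square show that the numbers
\begin{equation}\label{eq:normalized}
\frac{\lambda_i}{\sqrt{k(1-k/n)}}\qquad(2\leq i\leq n)
\end{equation}
have mean $o(1)$ and variance $1+o(1)$ when $k\to\infty$ and $k/n\to p\in(0,1)$. We prove that there is no other restriction. For every $p\in(0,1)$ and every compactly supported probability measure $\mu$ with mean $0$ and variance $1$, there are $k$-regular graphs with $k/n\to p$ for which the distribution of \eqref{eq:normalized} tends to $\mu$, while its largest and smallest terms tend to the ends of the support of $\mu$. We are not aware of an earlier construction for general $p$, even when $\mu$ is the uniform measure on $\{1,-1\}$. Necessary conditions for approximately strongly regular graphs were studied by Ihringer \cite{Ihringer}.

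We also show that every such $\mu$ can be approximated by graphs of order $\Omega(k^{3/2})$. Beyond this order, the number of triangles imposes a further condition. It follows that, for $\alpha<1$, the function in \eqref{eq:introv} changes from $\Theta(k)$ to $\Theta(k^{3/2})$ as $\alpha\beta$ passes $1$. With no condition on $\lambda_n$, we prove that
\begin{equation}\label{eq:introone}
v(k,\theta)=(1+o(1))k\theta\qquad\text{if }(1+\varepsilon)k^{1/3}\leq\theta=o(\sqrt k).
\end{equation}
R\"aty, Sudakov, and Tomon \cite{RST} had obtained this order of magnitude with nearly regular graphs. The constant in $v(k,\alpha\sqrt k)=\Theta(k^{3/2})$ remains undetermined for fixed $0<\alpha<1$.

The main construction makes a dense graph imitate an arbitrary signed graph $W$. Adjacency between two classes of vertices is decided by a Boolean function of mean $p$. In a Fourier basis, the adjacency matrix splits into small blocks, each belonging to one Fourier coefficient $c_s$ of this function. We give the blocks of $c_s$ an order proportional to $c_s^{-2}$, so that every block has nearly the same multiple of the spectrum of $W$. A packing argument then places the blocks in orthogonal subspaces that fill almost the whole space.

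Joining vertex classes through hyperplanes goes back to Wallis \cite{Wallis} and McFarland \cite{McF}. We also use the mutually unbiased bases of Wocjan and Beth \cite{WB} and of Wootters and Fields \cite{WF}. The idea of giving each Fourier coefficient room in proportion to its weight, and of packing by a hypergraph matching theorem, is adapted from work on flat Littlewood polynomials \cite{OAI}. No result of that work is used here.

Section~\ref{sec:signed} constructs the signed graphs that we need. Section~\ref{sec:dense} proves the main theorem, and Section~\ref{sec:sparse} treats graphs of order $k^{3/2}$. Equations \eqref{eq:introv} and \eqref{eq:introb} are proved in Section~\ref{sec:moore}, and \eqref{eq:introone} in Section~\ref{sec:one}. Some open problems are collected in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}
The adjacency matrix of $G$ is $A_G$, the all-ones matrix is $J$, and $[d]=\{1,\ldots,d\}$. A \emph{signed graph} is a symmetric matrix $W$ with entries in $\{0,1,-1\}$ and zero diagonal. If $W$ has order $m$, its average degree is $\delta=\tr(W^2)/m$.

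We call a probability measure on $\mathbb R$ \emph{standard} if it has compact support, mean $0$, and variance $1$. For a signed graph $W\neq0$, the eigenvalue distribution $\mu_W$ of $W/\sqrt\delta$ is standard. For a regular graph $G$, let $\mu_G$ be the uniform distribution on the numbers \eqref{eq:normalized}.

For compactly supported probability measures $\mu$ and $\nu$, let $\dist(\mu,\nu)$ be the sum of three terms: their $1$-Wasserstein distance, the distance between the maxima of their supports, and the distance between the minima. This is a metric. Convergence in it is equivalent to weak convergence together with convergence of both ends of the support.

The bounds \eqref{eq:LP} follow from $\tr A_G=0$ and $\tr A_G^2=nk$. For the first, we have
\[
0\geq\sum_{i\geq2}(\lambda_i-\theta)(\lambda_i+\tau)=n(k-\theta\tau)-(k-\theta)(k+\tau).
\]
For the second, the spectrum is symmetric, so $nk\leq2k^2+(n-2)\theta^2$. We will also need the case $t=3$ of \cite[Theorem 2.3]{CKNV}.

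\begin{theorem}\label{thm:CKNV}
If $k\geq3$ and $1<\theta<\sqrt k$, then
\[
v(k,\theta)\leq1+k+\frac{k(k-1)(\theta+1)}{k-\theta^2}.
\]
\end{theorem}

The next two results are due to Wilson \cite{Wilson} and to Pippenger and Spencer \cite{PS}.

\begin{theorem}\label{thm:wilson}
Let $T$ be a regular graph with $e\geq1$ edges. For every sufficiently large $N\equiv1\pmod{2e}$, the edges of $K_N$ can be partitioned into copies of $T$.
\end{theorem}

\begin{theorem}\label{thm:PS}
For every $h\geq2$ and $\eta>0$, there is $\eta'>0$ with the following property. If an $h$-uniform hypergraph is regular of degree $\Delta\geq1$ and any two vertices lie in at most $\eta'\Delta$ edges, then some matching covers all but a proportion $\eta$ of the vertices.
\end{theorem}

Our constructions give a degree slightly above the target. The following lemma corrects this.

\begin{lemma}\label{lem:trim}
Let $G$ be a $k_0$-regular graph of even order $n$ with $\lambda_2(G)\leq k_0-3$, and let $2\leq k\leq k_0$. Then $G$ has a $k$-regular spanning subgraph $G'$ such that, for all $i$,
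\[
\Bigl|\lambda_i(G')-\frac k{k_0}\lambda_i(G)\Bigr|\leq C\sqrt{k_0-k+1}\,\log n,
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
A regular graph of even order has a perfect matching if its degree exceeds $\lambda_2$ by at least $1$ \cite{BH}. Deleting a perfect matching lowers this difference by at most $2$, so $G$ has two disjoint perfect matchings. If $k$ is odd, set one of them aside. If the remaining degree is odd, delete the other. What is left is $2h$-regular for some $h\geq\lfloor k/2\rfloor$. By Petersen's theorem, it splits into $2$-factors with adjacency matrices $P_1,\ldots,P_h$.

Let $j=h-\lfloor k/2\rfloor\leq k_0-k$. Select each factor independently with probability $j/h$, and let $\xi_i$ indicate the selection of $P_i$. The matrices $(\xi_i-j/h)P_i$ are centered and have norm at most $2$. The sum of their variances has norm at most $4j$. By the matrix Bernstein inequality \cite{Tropp} and Chebyshev's inequality, some outcome satisfies
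\[
\Bigl\|\sum_i(\xi_i-j/h)P_i\Bigr\|=O(\sqrt{j+1}\log n),\qquad\Bigl|\sum_i\xi_i-j\Bigr|\leq2\sqrt j.
\]
Change at most $2\sqrt j$ choices so that exactly $j$ factors are selected. Delete these factors and restore the matching that was set aside, if any. The resulting graph $G'$ is $k$-regular. Since $1-j/h=k/k_0+O(1/h)$, we have $\|A_{G'}-(k/k_0)A_G\|=O(\sqrt{j+1}\log n)$. Weyl's inequality completes the proof.
\end{proof}

\section{Signed graphs and unbiased bases}\label{sec:signed}
Prescribing a spectrum is easy when signs, sparsity, and disconnected graphs are allowed. The building block is the Laplacian of a simplex.

\begin{lemma}\label{lem:signed}
For every standard measure $\mu$ and every $\varepsilon>0$, there is a signed graph $W\neq0$ with $\dist(\mu_W,\mu)\leq\varepsilon$.
\end{lemma}
\begin{proof}
Let $u,w$ be positive integers. On the exterior algebra of $\mathbb R^{u+w}$, let $\partial$ be multiplication by $e_1+\cdots+e_{u+w}$. Then $\partial^2=0$ and $\partial^*\partial+\partial\partial^*=(u+w)I$, so the eigenvalues of $\partial^*\partial$ lie in $\{0,u+w\}$. In the standard basis of the $u$th exterior power, $\partial^*\partial$ has diagonal entries $w$. Its other entries lie in $\{0,1,-1\}$, because two different $u$-sets lie in at most one common $(u+1)$-set. Thus $\partial^*\partial-wI$ is a signed graph. Its eigenvalue distribution is the unique probability measure on $\{u,-w\}$ with mean $0$.

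Let $x$ have law $\mu$, and let $N$ be large. Round $Nx$ at random to a neighboring integer, preserving the mean, and let $\nu$ be the resulting law. The probability measures of mean $0$ on the support of $\nu$ form a polytope. Each vertex of this polytope is a two-point measure as above or the point mass at $0$, which is the distribution of an isolated vertex. Disjoint unions of signed graphs realize all rational convex combinations of these vertices.

Hence there is a signed graph $W$ whose eigenvalue distribution is supported in the support of $\nu$ and is within $1/N$ of $\nu$ in total variation. As $N\to\infty$, the eigenvalue distribution of $W/N$ tends to $\mu$ in the metric $\dist$. Its second moment $\delta/N^2$ therefore tends to $1$, and $\mu_W$ tends to $\mu$ as well.
\end{proof}

We next rescale the spectrum of $W$ by replacing its entries with Hadamard matrices. An \emph{orthogonal array} of order $d$ and length $m$ is a set of $d^2$ words in $[d]^m$ such that any two positions show each ordered pair of symbols exactly once.

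Let $\sigma=(\sigma_{ij})_{i\neq j\in[m]}$ be a symmetric pattern of signs. A \emph{$\sigma$-system} of order $d$ consists of real $d\times d$ matrices $U_1,\ldots,U_m$ and an orthogonal array $\mathcal C\subseteq[d]^m$ with the following properties.
\begin{enumerate}
\item[(S1)] $U_i^TU_i=\sqrt d\,I$ for every $i$.
\item[(S2)] For every word $C\in\mathcal C$, there are signs $\epsilon_1,\ldots,\epsilon_m$ such that
\[
(U_i^TU_j)(C_i,C_j)=\sigma_{ij}\epsilon_i\epsilon_j\qquad(i\neq j).
\]
\end{enumerate}
In particular, all entries of $U_i^TU_j$ are $\pm1$ for $i\neq j$.

\begin{lemma}\label{lem:system}
For every $m\geq2$ and every $\sigma$, there is a $\sigma$-system of order $4^m(q+1)^2$ for each sufficiently large prime $q\equiv3\pmod4$.
\end{lemma}
\begin{proof}
We start from the construction in \cite{WB}. Let $H$ be a Hadamard matrix of order $h$, and let $\mathcal O$ be an orthogonal array of order $h$ with positions $0,1,\ldots,m$. Define $U_i$, with rows indexed by $P\in\mathcal O$ and columns by $(c,a)\in[h]^2$, by
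\[
U_i(P,(c,a))=\begin{cases}H(P_0,a),&P_i=c,\\0,&\text{otherwise}.\end{cases}
\]
Then $U_i^TU_i=hI$. For $i\neq j$,
\begin{equation}\label{eq:overlap}
(U_i^TU_j)((c,a),(c',a'))=H(P_0,a)H(P_0,a'),
\end{equation}
where $P$ is the unique word with $P_i=c$ and $P_j=c'$.

First take $h=q+1$. Paley's construction gives $H$, and $\mathcal O$ exists for all large $h$ by \cite{CES}. The words $C_i=(P_i,P_i')$, for $P,P'\in\mathcal O$, form an orthogonal array of order $h^2$. By \eqref{eq:overlap}, they satisfy (S2) for the all-positive pattern, with $\epsilon_i=H(P_0,P_i')$.

Next take $h=2^m$, with symbols in $\F_h$. Let $\psi(x)=(-1)^{\operatorname{Tr}x}$ and $H(x,a)=\psi(xa)$. Choose a basis $\gamma_1,\ldots,\gamma_m$ of $\F_h$ over $\F_2$, and let
\[
\mathcal O=\{(x,\ y+\gamma_1x,\ \ldots,\ y+\gamma_mx):x,y\in\F_h\}.
\]
The trace form is nondegenerate, so we can choose $\zeta_i\in\F_h$ with $\psi(\gamma_j\zeta_i)=\sigma_{ij}$ for $j<i$ and $\psi(\gamma_j\zeta_i)=1$ for $j>i$. The words
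\[
C_i=(c_i,a_i)=(P_i+\gamma_i^2,\ P_i'+\zeta_i)\qquad(P,P'\in\mathcal O)
\]
form an orthogonal array. We have $(c_i+c_j)/(\gamma_i+\gamma_j)=P_0+\gamma_i+\gamma_j$ and $a_i+a_j=(\gamma_i+\gamma_j)P_0'+\zeta_i+\zeta_j$. Hence \eqref{eq:overlap} gives
\[
(U_i^TU_j)(C_i,C_j)=\psi\bigl((P_0+\gamma_i+\gamma_j)(a_i+a_j)\bigr)
=\epsilon_i\epsilon_j\,\psi(\gamma_i\zeta_j+\gamma_j\zeta_i)=\epsilon_i\epsilon_j\sigma_{ij},
\]
where $\epsilon_i=\psi(P_0a_i+\gamma_i^2P_0'+\gamma_i\zeta_i)$. This is a $\sigma$-system of order $4^m$.

Finally, take the Kronecker products of the matrices of the two systems and pair their words position by position. Both the orders and the sign patterns multiply.
\end{proof}

\section{Dense graphs with a prescribed spectrum}\label{sec:dense}
We need three short lemmas. The first provides linear maps whose value at $s$ forgets exactly one coordinate of an index. This is what allows each Fourier coefficient to have its own block size.

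\begin{lemma}\label{lem:labels}
Let $\mathcal S\subseteq\F_2^r\setminus\{0\}$, let $d_s$ be a positive integer for each $s\in\mathcal S$, and let $\Omega=\prod_{s\in\mathcal S}[d_s]$. There are a finite vector space $V_0$ over $\F_2$ and injective linear maps $\pi_\omega:\F_2^r\to V_0$, for $\omega\in\Omega$, such that for $s,s'\in\mathcal S$,
\begin{equation}\label{eq:labels}
\pi_\omega(s)=\pi_{\omega'}(s')\iff s=s'\text{ and }\omega_t=\omega_t'\text{ for all }t\in\mathcal S\setminus\{s\}.
\end{equation}
\end{lemma}
\begin{proof}
Let
\[
V_0=\F_2^r\oplus\bigoplus_{t\in\mathcal S}\bigoplus_{j\in[d_t]}\F_2^r/\langle t\rangle.
\]
The first component of $\pi_\omega(s)$ is $s$. Its $(t,j)$-component is $s+\langle t\rangle$ if $j=\omega_t$, and zero otherwise. For $s\neq0$, the coset $s+\langle t\rangle$ is zero exactly when $t=s$. Thus $\pi_\omega(s)$ records $s$ and the coordinates $\omega_t$ with $t\neq s$, and nothing else.
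\end{proof}

\begin{lemma}\label{lem:pack}
Let $X$ be a nonempty set of nonzero vectors of $V_0$, and let $\eta>0$. If $D$ is sufficiently large and $L|X|\leq(1-\eta)2^D$, then there are injective linear maps $g_1,\ldots,g_L:V_0\to\F_2^D$ such that the sets $g_l(X)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
We may assume that $|X|\geq2$. Consider the hypergraph on $\F_2^D\setminus\{0\}$ whose edges are the images of $X$ under injective linear maps. The group $\mathrm{GL}_D(\F_2)$ preserves it and is $2$-transitive on its vertices. Hence it is regular, of degree $\Delta$ say, and any two vertices lie in $\Delta(|X|-1)/(2^D-2)$ edges. Apply Theorem~\ref{thm:PS} with $\eta/2$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Let $T$ be a graph with average degree $\overline d>0$. There is an integer $M$ such that, for every sufficiently large $N\equiv1\pmod M$, the edges of $K_N$ can be partitioned into copies of $T$ with every vertex lying in exactly $(N-1)/\overline d$ copies.
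\end{lemma}
\begin{proof}
Place the vertices of $T$ at the standard basis vectors of $\F_3^{V(T)}$. The translates of this copy are edge-disjoint. Their union $T'$ is regular of degree $\overline d\,|V(T)|$, and each vertex of $T'$ lies in $|V(T)|$ translates. Apply Theorem~\ref{thm:wilson} to $T'$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $p\in(0,1)$ be a dyadic rational, let $W\neq0$ be a signed graph, and let $\varepsilon>0$. For every sufficiently large $k$, there is a $k_0$-regular graph $G$ of even order $n$ such that
\[
k\leq k_0\leq k+O(\sqrt k),\qquad0\leq pn-k_0\leq\varepsilon\sqrt k,\qquad\dist(\mu_G,\mu_W)\leq\varepsilon.
\]
The implied constant depends only on $p$, $W$, and $\varepsilon$.
\end{proposition}
\begin{proof}
Let $W$ have order $m$ and average degree $\delta$. Fix $0<\eta<1/10$, sufficiently small in terms of $W$ and $\varepsilon$. Choose $r$ and a function $\varphi:\F_2^r\to\{0,1\}$ with mean $p$. Write
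\[
\varphi(u)=p+\sum_{s\in\mathcal S}c_s(-1)^{s\cdot u},
\]
where $\mathcal S\subseteq\F_2^r\setminus\{0\}$ and every $c_s$ is nonzero. Parseval's identity gives $\sum_sc_s^2=p(1-p)$.

\smallskip\noindent\emph{The parameters.}
For each $s\in\mathcal S$, choose a sign pattern $\sigma^s$ with $\sigma^s_{ij}=\sgn(c_s)W_{ij}$ whenever $W_{ij}\neq0$. By the prime number theorem in arithmetic progressions, the ratio of consecutive orders in Lemma~\ref{lem:system} tends to $1$. Hence there is $\Lambda_0\geq2/(\delta\eta^2)$ such that, for every $\Lambda\geq\Lambda_0$ and every $s$, there is a $\sigma^s$-system $(U^s_1,\ldots,U^s_m,\mathcal C^s)$ whose order $d_s$ satisfies
\begin{equation}\label{eq:ds}
(1-\eta)\Lambda\leq c_s^2d_s\leq\Lambda.
\end{equation}
Given $k$, choose an integer $D$ and a real number $\Lambda\in[\Lambda_0,4\Lambda_0)$ with
\begin{equation}\label{eq:D}
(1-3\eta)\,\delta\Lambda\,4^D=k(1-p).
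\end{equation}
Let $V=\F_2^D$, so that $|V|\leq\eta\sqrt{k(1-p)}$. Only finitely many tuples $(d_s)$ occur as $k$ varies, and we fix the systems for each tuple. Thus Lemmas~\ref{lem:pack} and~\ref{lem:balanced} will be applied to only finitely many objects.

Take $\Omega$, $V_0$, and $\pi_\omega$ from Lemma~\ref{lem:labels}, and let $X=\{\pi_\omega(s):\omega\in\Omega,\ s\in\mathcal S\}$. Then $0\notin X$ and $|X|=|\Omega|\sum_s1/d_s$.

\smallskip\noindent\emph{The template.}
For $s\in\mathcal S$, define a signed graph $H_s$ on $[m]\times[d_s]$ by
\[
H_s((i,a),(j,a'))=\sgn(c_s)W_{ij}\,\bigl((U^s_i)^TU^s_j\bigr)(a,a').
\]
By (S1), the matrix $c_sH_s$ is orthogonally similar to $|c_s|\sqrt{d_s}\,W\otimes I_{d_s}$. By (S2), each word $C\in\mathcal C^s$ has signs $\epsilon_i$ such that
\begin{equation}\label{eq:inert}
H_s((i,C_i),(j,C_j))=\epsilon_i\epsilon_j\qquad\text{whenever }W_{ij}\neq0.
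\end{equation}

Let $T$ be the graph on $[m]\times\Omega$ in which $(i,a)$ and $(j,a')$ are adjacent when $W_{ij}\neq0$. Its average degree is $\delta|\Omega|$. For each $t\in\mathcal S$, choose $u_t\in\F_2^r$ with $t\cdot u_t=1$. For an edge $e=\{(i,a),(j,a')\}$ of $T$, define $h_t(e)\in\F_2$ and $z(e)\in\F_2^r$ by
\[
(-1)^{h_t(e)}=H_t((i,a_t),(j,a_t')),\qquad z(e)=\sum_{t\in\mathcal S}h_t(e)u_t.
\]

A \emph{block of type $s$} is specified by a word $C^t\in\mathcal C^t$ for each $t\in\mathcal S\setminus\{s\}$. It is the subgraph of $T$ induced by the vertices $(i,a)$ with $a_t=C^t_i$ for all $t\neq s$. We identify its vertex set with $[m]\times[d_s]$. Since each $\mathcal C^t$ is an orthogonal array, every edge of $T$ lies in exactly one block of each type. On the edges of a block of type $s$, we have
\[
(-1)^{s\cdot z(e)}=(-1)^{h_s(e)}\prod_{t\neq s}(-1)^{h_t(e)\,(s\cdot u_t)}.
\]
The first factor is an entry of $H_s$. By \eqref{eq:inert}, the remaining product has the form $\epsilon_i\epsilon_j$, with signs depending only on the block. Therefore, if each edge $e$ of the block is given the weight $c_s(-1)^{s\cdot z(e)}$, the resulting matrix is orthogonally similar to
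\begin{equation}\label{eq:block}
|c_s|\sqrt{d_s}\,W\otimes I_{d_s}.
\end{equation}

We now label the blocks at each vertex $v=(i,a)$. For each $t$, exactly $d_t$ words $C\in\mathcal C^t$ have $C_i=a_t$. Number them $1,\ldots,d_t$. A block $B$ of type $s$ containing $v$ then determines a number $\omega_t\in[d_t]$ for each $t\neq s$. Choose $\omega_s$ arbitrarily and set $\ell(v,B)=\pi_\omega(s)$. By \eqref{eq:labels}, this is well defined, and $B\mapsto\ell(v,B)$ is a bijection from the blocks containing $v$ onto $X$.

Similarly, an edge $vv'$ determines one word of every $\mathcal C^t$. Let $\omega(v,v')\in\Omega$ be the list of the numbers of these words at $v$. If $B$ is the block of type $s$ containing $vv'$, then
\begin{equation}\label{eq:edgelabel}
\pi_{\omega(v,v')}(s)=\ell(v,B).
\end{equation}

\smallskip\noindent\emph{The graph.}
Take $M$ from Lemma~\ref{lem:balanced}. Let $Y$ be a set of the least size such that $|Y|\equiv1\pmod M$ and
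\[
k_0:=p|V|(|Y|-1)\geq k.
\]
Then $k_0=k+O(\sqrt k)$. Partition the complete graph on $Y$ into copies of $T$, with each vertex in $L=(|Y|-1)/(\delta|\Omega|)$ copies. By \eqref{eq:ds} and Parseval's identity, $\sum_s1/d_s$ lies between $p(1-p)/\Lambda$ and $p(1-p)/((1-\eta)\Lambda)$. Together with \eqref{eq:D}, this gives
\begin{equation}\label{eq:fill}
1-3\eta\leq\frac{L|X|}{|V|}=\frac{k_0}{p\delta|V|^2}\sum_s\frac1{d_s}\leq\frac{k_0}{k}\cdot\frac{1-3\eta}{1-\eta}\leq1-\eta
\end{equation}
for large $k$. Lemma~\ref{lem:pack} provides maps $g_1,\ldots,g_L:V_0\to V$. At each $y\in Y$, assign these maps bijectively to the copies of $T$ containing $y$.

Distinct $y,y'\in Y$ form an edge of exactly one copy of $T$. Let $g$ be the map assigned to this copy at $y$, and let $\pi_{yy'}=g\circ\pi_{\omega(y,y')}:\F_2^r\to V$. Let $G$ have vertex set $Y\times V$, where $(y,x)$ and $(y',x')$ are adjacent when
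\[
y\neq y'\quad\text{and}\quad\varphi\bigl(\pi_{yy'}^Tx+\pi_{y'y}^Tx'+z(yy')\bigr)=1.
\]
This condition is symmetric, so $G$ is a simple graph. Its order $n=|Y||V|$ is even, and $pn-k_0=p|V|\leq\eta\sqrt k$.

\smallskip\noindent\emph{The spectrum.}
For $y\in Y$ and $\xi\in V$, let $f_{y,\xi}$ take the value $(-1)^{\xi\cdot x}/\sqrt{|V|}$ at $(y,x)$ and vanish outside $\{y\}\times V$. These vectors form an orthonormal basis. Expanding $\varphi$ gives
\begin{equation}\label{eq:expand}
A_G=p|V|\sum_{y\neq y'}f_{y,0}f_{y',0}^T
+|V|\sum_{y\neq y'}\sum_{s\in\mathcal S}c_s(-1)^{s\cdot z(yy')}f_{y,\pi_{yy'}(s)}\,f_{y',\pi_{y'y}(s)}^T.
\end{equation}
For a block $B$ in a copy of $T$ and a vertex $y$ of $B$, put $f(y,B)=f_{y,g(\ell(y,B))}$, where $g$ is the map assigned to that copy at $y$. The labels in one copy are distinct, and the sets $g_l(X)$ are disjoint and avoid $0$. Hence the $f(y,B)$ are distinct basis vectors, and none of them has the form $f_{y,0}$. By \eqref{eq:fill}, there are at least $(1-3\eta)n$ of them.

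Each pair consisting of an edge $yy'$ and an element $s$ determines one block $B$. By \eqref{eq:edgelabel}, the corresponding term of \eqref{eq:expand} joins $f(y,B)$ to $f(y',B)$. Thus $A_G$ is the orthogonal direct sum of the following matrices:
\begin{enumerate}
\item the matrix $p|V|(J-I)$ on the span of the vectors $f_{y,0}$;
\item for each block of type $s$, a matrix similar to $|V|$ times \eqref{eq:block};
\item a zero matrix on the remaining basis vectors.
\end{enumerate}
The first summand shows that $G$ is $k_0$-regular. Divide the eigenvalues by $\sqrt{k(1-p)}$. The nontrivial eigenvalues from (1) and (3) number at most $3\eta n$ and have absolute value at most $\eta$. By \eqref{eq:ds} and \eqref{eq:D}, a summand in (2) contributes $d_s$ copies of the spectrum of $W/\sqrt\delta$, multiplied by
\[
\sqrt{\frac{c_s^2d_s}{(1-3\eta)\Lambda}}\in[1,1+2\eta].
\]
Finally, $k_0(1-k_0/n)=(1+o(1))k(1-p)$, and $0$ lies between the ends of the support of $\mu_W$. Therefore $\dist(\mu_G,\mu_W)=O_W(\eta)$ for all sufficiently large $k$, which is at most $\varepsilon$ by the choice of $\eta$.
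\end{proof}

\begin{theorem}\label{thm:dense}
Let $0<p<1$, and let $\mu$ be a compactly supported probability measure with mean $0$ and variance $1$. For all sufficiently large $k$, there is a connected $k$-regular graph $G_k$ such that, as $k\to\infty$,
\[
|V(G_k)|=(1+o(1))\frac kp\qquad\text{and}\qquad\dist(\mu_{G_k},\mu)\to0.
\]
\end{theorem}
\begin{proof}
Fix an integer $j\geq1$. Choose a dyadic rational $p_j\in(0,1)$ within $1/j$ of $p$. By Lemma~\ref{lem:signed}, choose $W$ with $\dist(\mu_W,\mu)\leq1/j$. Apply Proposition~\ref{prop:transfer} to $p_j$ and $W$ with $\varepsilon=1/j$, and then apply Lemma~\ref{lem:trim}. Since $k_0-k=O(\sqrt k)$, the last step moves each nontrivial eigenvalue by $O(k^{1/4}\log k)=o(\sqrt k)$.

Thus, for all $k$ above some $K_j$, there is a $k$-regular graph $G$ of order $n$ with $|k/n-p|\leq2/j$ and $\dist(\mu_G,\mu)\leq3/j$. We may assume that $K_1<K_2<\cdots$, and we take this graph as $G_k$ for $K_j<k\leq K_{j+1}$. Since $\lambda_2(G_k)=O(\sqrt k)$, the graph $G_k$ is connected for large $k$.
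\end{proof}

\section{Graphs of order $k^{3/2}$}\label{sec:sparse}
We use the dense graphs of density $1/2$ as patterns for covers of a complete graph. The signs of the pattern will appear as Gauss sums.

\begin{theorem}\label{thm:sparse}
For every standard measure $\mu$ and every $\varepsilon>0$, there is $c>0$ with the following property. For every sufficiently large $k$, there is a connected $k$-regular graph $G$ of order at least $ck^{3/2}$ with $\dist(\mu_G,\mu)\leq\varepsilon$.
\end{theorem}
\begin{proof}
Let $\eta>0$ be small. Apply Lemma~\ref{lem:signed} and Proposition~\ref{prop:transfer} with $p=1/2$ to obtain a $k_1$-regular graph $G_1$ of large even order $m$, and let $S=2A_{G_1}-J+I$. This is a signed graph with no zero off the diagonal. Its eigenvalues are $2\lambda_i(G_1)+1$ for $i\geq2$, together with $2k_1-m+1$. The proposition makes the last of these an arbitrarily small multiple of $\sqrt m$. We can therefore fix $S$ with $m\geq\eta^{-2}$ and $\dist(\mu_S,\mu)\leq\eta$.

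Let $q$ be the least prime with $k_0:=mq^2-1\geq k$. By \cite{BHP}, $k_0-k=O(k^{4/5})$. Let $\chi$ be the quadratic character of $\F_q$. Choose distinct $a_1,\ldots,a_m\in\F_q$, and then choose $b_1,\ldots,b_m$ one at a time so that
\[
\chi\bigl(-(a_i-a_j)(b_i-b_j)\bigr)=S_{ij}\qquad(i\neq j).
\]
At step $i$, we prescribe $\chi(b_i-b_j)$ for $j<i$. By Weil's bound there are $2^{1-i}q+O_m(\sqrt q)$ choices, which is positive for large $k$.

For distinct elements $(i,x)$ and $(j,x')$ of $[m]\times\F_q^2$, define
\[
F((i,x),(j,x'))=\begin{cases}
\dfrac{(x_1-x_1')^2}{a_i-a_j}+\dfrac{(x_2-x_2')^2}{b_i-b_j},&i\neq j,\\[8pt]
x_1x_2'-x_2x_1',&i=j.
\end{cases}
\]
This function is antisymmetric. Let $G_0$ have vertex set $[m]\times\F_q^2\times\F_q$, and join $(i,x,z)$ to $(j,x',z')$ when $(i,x)\neq(j,x')$ and $z-z'=F((i,x),(j,x'))$. Then $G_0$ is $k_0$-regular, and its order $mq^3$ is even and at least $k^{3/2}/\sqrt m$.

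Let $\psi$ be a nontrivial additive character of $\F_q$. The Fourier transform in $z$ splits $A_{G_0}$ into Hermitian matrices $M_t$, for $t\in\F_q$, with zero diagonal and off-diagonal entries $\psi(tF)$. The matrix $M_0=J-I$ has eigenvalues $k_0$ and $-1$.

Let $t\neq0$. Each of the $m$ diagonal blocks of $M_t$ is $q$ times a unitary matrix, minus $I$, and so has norm at most $q+1$. The other blocks are convolution operators on $\F_q^2$. Let $\tau_q=\sum_x\psi(x^2)$, so that $\tau_q^2=\chi(-1)q$. Completing the square gives
\[
\sum_{x\in\F_q}\psi(tx^2/a+\xi x)=\chi(ta)\,\tau_q\,\psi(-a\xi^2/4t)\qquad(a\neq0).
\]
Hence the $(i,j)$ block acts on the character of frequency $(\xi_1,\xi_2)$ as multiplication by
\[
qS_{ij}\,\zeta_i\overline{\zeta_j},\qquad\zeta_i=\psi\bigl(-(a_i\xi_1^2+b_i\xi_2^2)/4t\bigr).
\]
Thus, after its diagonal blocks are removed, $M_t$ is unitarily similar to $qS\otimes I_{q^2}$.

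We have $\sqrt{k_0}=(1+o(1))q\sqrt m$, and $M_0$ accounts for a proportion $1/q$ of the eigenvalues. By Weyl's inequality, $\dist(\mu_{G_0},\mu_S)=O_\mu(m^{-1/2})+o(1)$. Lemma~\ref{lem:trim} gives a $k$-regular spanning subgraph $G$ and moves each nontrivial eigenvalue by $O(k^{2/5}\log k)$. Therefore $\dist(\mu_G,\mu)=O_\mu(\eta)$ for large $k$, and $G$ is connected because $\lambda_2(G)<k$. Choose $\eta$ small enough and take $c=1/\sqrt m$.
\end{proof}

The exponent $3/2$ cannot be increased. If $n/k\to\infty$, then $\tr A_G^3\geq0$ gives
\[
\int x^3\,d\mu_G\geq-(1+o(1))\frac{k^{3/2}}n.
\]
Thus, if $\mu$ has a negative third moment and $\varepsilon$ is small, every graph with $\dist(\mu_G,\mu)\leq\varepsilon$ has order $O(k^{3/2})$.

\section{The values of $v(k,\theta,\tau)$ and $b(k,\theta)$}\label{sec:moore}
For $\rho>0$, let $\nu_\rho$ be the probability measure on $\{\rho,-1/\rho\}$ with mean $0$. Its variance is $1$, so it is standard.

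\begin{theorem}\label{thm:moore}
Fix $\alpha,\beta>0$. If $\alpha\beta<1$, then
\[
v(k,\alpha\sqrt k,\beta\sqrt k)=(1+o(1))\frac k{1-\alpha\beta}.
\]
If $\alpha\beta>1$ and $\alpha<1$, then $v(k,\alpha\sqrt k,\beta\sqrt k)=\Theta(k^{3/2})$.
\end{theorem}
\begin{proof}
Suppose that $\alpha\beta<1$. The upper bound follows from \eqref{eq:LP}. Fix $p$ with $1-\alpha\beta<p<1$, and apply Theorem~\ref{thm:dense} to $\nu_\rho$ with $\rho=\sqrt{\alpha/\beta}$. The graphs $G_k$ satisfy
\[
\frac{\lambda_2}{\sqrt k}\to\sqrt{\frac{(1-p)\alpha}\beta}<\alpha,
\qquad
\frac{-\lambda_n}{\sqrt k}\to\sqrt{\frac{(1-p)\beta}\alpha}<\beta.
\]
Hence $v(k,\alpha\sqrt k,\beta\sqrt k)\geq(1+o(1))k/p$. Let $p$ decrease to $1-\alpha\beta$.

Now suppose that $\alpha\beta>1$ and $\alpha<1$. Theorem~\ref{thm:CKNV} gives the upper bound. For the lower bound, choose $\rho$ with $1/\beta<\rho<\alpha$, and apply Theorem~\ref{thm:sparse} to $\nu_\rho$ with $\varepsilon<\min\{\alpha-\rho,\beta-1/\rho\}$.
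\end{proof}

\begin{corollary}\label{cor:bip}
For every fixed $0<\alpha<1$,
\[
b(k,\alpha\sqrt k)=(1+o(1))\frac{2k}{1-\alpha^2}.
\]
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{eq:LP}. Take an extremal graph for Theorem~\ref{thm:moore} with $\beta=\alpha$. Its bipartite double cover has twice the order and has eigenvalues $\pm\lambda_i$. Its second largest eigenvalue is therefore at most $\alpha\sqrt k$. In particular, the cover is connected.
\end{proof}

The same graphs have asymptotically maximum energy. Koolen and Moulton \cite{KM} observed that every $k$-regular graph satisfies $\sum_i|\lambda_i|\leq k+\sqrt{k(n-1)(n-k)}$.

\begin{corollary}
For every $0<p<1$, the Koolen-Moulton bound is asymptotically attained by regular graphs with $k/n\to p$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:dense} to $\nu_1$. Then $\int|x|\,d\mu_{G_k}\to1$, so $\sum_i|\lambda_i|=(1+o(1))n\sqrt{k(1-p)}$.
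\end{proof}

\section{The value of $v(k,\theta)$ for $\theta>k^{1/3}$}\label{sec:one}
R\"aty, Sudakov, and Tomon \cite{RST} applied interlacing to random induced subgraphs of a strongly regular graph. We follow their approach with induced subgraphs that are exactly regular.

\begin{theorem}\label{thm:one}
Fix $\varepsilon>0$. If $(1+\varepsilon)k^{1/3}\leq\theta\leq\sqrt k$, then $v(k,\theta)\geq(1-o(1))k\theta$. If in addition $\theta=o(\sqrt k)$, then
\[
v(k,\theta)=(1+o(1))k\theta.
\]
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:CKNV}. For the lower bound, let $q$ be the largest prime that is at most $\theta-\theta^{4/5}$. Then $q=(1-o(1))\theta$. Join distinct points $(x,y,z)$ and $(x',y',z')$ of $\F_{q^2}\times\F_q\times\F_q$ when
\[
(x-x')^{q+1}=(y-y')(z-z').
\]
This is the affine polar graph $VO_4^-(q)$, whose second largest eigenvalue is $q-1$ \cite{BvM}.

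Let $t=k/(q+1)$ and $u=\lceil\sqrt t\,\rceil+1$. Let $w$ be the largest integer such that $w^2\leq u^2-t$ and $u+w$ is odd. Put $a=u+w$ and $b=u-w$. Then $0\leq w=O(t^{1/4})$ and
\[
0\leq ab-t<4w+4.
\]
The hypothesis on $\theta$ gives $t\to\infty$ and $\sqrt t\leq(1+o(1))(1+\varepsilon)^{-3/2}q$. Hence $a,b=(1+o(1))\sqrt t$, and both are less than $q$ for large $k$.

Choose $Y,Z\subseteq\F_q$ with $|Y|=a+1$ and $|Z|=b+1$, and let $G_0$ be the subgraph induced by $\F_{q^2}\times Y\times Z$. Each nonzero element of $\F_q$ is the norm of $q+1$ elements of $\F_{q^2}$. Therefore $G_0$ is regular of degree
\[
k_0=(q+1)ab+a+b,\qquad0\leq k_0-k=O(q^{3/2}).
\]
Its order $q^2(a+1)(b+1)=(1+o(1))k\theta$ is even, and interlacing gives $\lambda_2(G_0)\leq q-1$. By Lemma~\ref{lem:trim}, it has a $k$-regular spanning subgraph $G$ with
\[
\lambda_2(G)\leq q-1+O(q^{3/4}\log q)\leq\theta.
\]
Since $\theta<k$, the graph $G$ is connected.
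\end{proof}

The bound in \cite[Theorem 3.1]{Gupta}, which rests on an inequality of Balla \cite{Balla}, gives $v(k,\theta)=O_\varepsilon(k)$ for $1<\theta\leq(1-\varepsilon)k^{1/3}$. Thus $v(k,\theta)$ jumps from order $k$ to order $k^{4/3}$ at $\theta=(1+o(1))k^{1/3}$, and the hypothesis $k>\theta^3$ in that theorem is asymptotically best possible.

\section{Further questions}\label{sec:questions}
For fixed $0<\alpha<1$, Theorems~\ref{thm:CKNV} and~\ref{thm:one} give
\[
(1-o(1))\,\alpha k^{3/2}\leq v(k,\alpha\sqrt k)\leq(1+o(1))\frac\alpha{1-\alpha^2}k^{3/2}.
\]
Graphs near the upper bound would be approximate versions of triangle-free strongly regular graphs. Our constructions do not produce them.
\begin{question}
Is the upper bound asymptotically sharp for every $0<\alpha<1$?
\end{question}

Beyond order $k^{3/2}$, a limiting measure must have a nonnegative third moment. We ask whether this is the only new condition.
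\begin{question}
Is every standard measure with a nonnegative third moment the limit, in the metric $\dist$, of $\mu_G$ for $k$-regular graphs of order $k^{2-o(1)}$?
\end{question}

Corollary~\ref{cor:bip} covers the range in which $b(k,\alpha\sqrt k)$ is linear in $k$. In the next range, the bound of \cite{CKN} is quadratic in $k$.
\begin{question}
Determine $b(k,\alpha\sqrt k)$ asymptotically for fixed $1<\alpha<\sqrt2$.
\end{question}

\end{document}
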